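\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\dam}{\operatorname{dam}}

\title{The Approximation Threshold of Fault-Tolerant D-Optimal Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{D-optimal design under adversarial failures}. We are given vectors in $\R^d$ and select $k$ of them, after which an adversary deletes $\tau$ of the selected vectors. The goal is to maximize the $d$-th root of the determinant of the information matrix that remains. Existing algorithms for this problem approximate the logarithm of the determinant, and give no bounded ratio for the determinant itself.

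When $k$ is large compared with $\tau d$, we give a deterministic polynomial-time algorithm whose ratio approaches $e^{1/e}\approx 1.445$. We prove that no smaller constant is achievable unless $\mathrm{P}=\mathrm{NP}$. We also locate the budget at which the problem becomes approximable. For every fixed $\gamma>0$, there is a constant-factor algorithm for $k\ge(1+\gamma)(\tau+1)d$, while every finite ratio is NP-hard if $k$ may be as small as $(1-\gamma)(\tau+1)d$.

The algorithms run in time polynomial in $\tau$, although it is coNP-hard to tell whether a given design has positive value. Their guarantees hold even against a designer who knows the failures in advance.
\end{abstract}

\section{Introduction}

An experimenter who estimates $d$ parameters from linear measurements has to decide which measurements to take. The standard criterion, D-optimality, asks for the smallest confidence ellipsoid. Formally, given $v_1,\dots,v_n\in\mathbb{Q}^d$, not necessarily distinct, define for $S\subseteq[n]$
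\[
M(S)=\sum_{i\in S}v_iv_i^\top,\qquad \phi(S)=\det(M(S))^{1/d}.
\]
The \emph{D-optimal design} problem is to maximize $\phi(S)$ subject to $|S|\le k$. It has an $e$-approximation for $k=d$ \cite{Nik}, and local search achieves a ratio that tends to $1$ as $k/d$ grows \cite{MSTX}.

\medskip\noindent\textbf{Designs under failures.}
Runs get lost and sensors break, and an optimal design can become singular after a single loss. Designs that withstand missing observations have long been studied in statistics \cite{Gho,AP,SGT}. The worst-case formulation is as follows.

\begin{definition}[Fault-tolerant D-optimal design]
Given the vectors, a budget $k$ and a number of failures $\tau\ge0$, let
\[
\val(S)=\min_{F\subseteq S,\ |F|\le\tau}\phi(S\setminus F),\qquad \OPT=\max_{|S|\le k}\val(S).
\]
An algorithm has \emph{ratio} $\alpha$ if it returns $S$ with $|S|\le k$ and $\alpha\val(S)\ge\OPT$.
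\end{definition}

A ratio of $\alpha$ corresponds to a factor $\alpha^d$ on the determinant. The inner minimum ranges over exponentially many sets, and deciding whether it is zero is already hard (Fact~\ref{fact:zero}). A recent study of sensor placement describes direct optimization against several failures as often computationally prohibitive \cite{White}.

\medskip\noindent\textbf{Prior work.}
Krause, McMahan, Guestrin and Gupta \cite{KMGG} introduced this max-min problem for monotone submodular objectives. Their algorithm exceeds the budget and takes time exponential in $\tau$. Orlin, Schulz and Udwani \cite{OSU} obtained the approximation factor $1-1/e-\varepsilon$ for constant $\tau$, and $0.387$ for $\tau=o(\sqrt k)$. Bogunovic, Mitrovi\'c, Scarlett and Cevher \cite{BMSC} extended the latter to $\tau=o(k)$. Tzoumas, Gatsis, Jadbabaie and Pappas \cite{TGJP} handled every $\tau$, with a factor that depends on curvature, and named the log-determinant as an application.

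These results apply to the regularized objective $\log\det(I+M(S))$. A factor $\beta<1$ for the logarithm only says that the determinant is at least the $\beta$-th power of the optimum, so the ratio can be arbitrarily large.

Bentert, Fomin, Golovach and Morelle \cite{BFGM} studied the question of merely preserving the rank. They showed that a smallest set that spans after any $\tau$ deletions is NP-hard to find, and that it has at most $(\tau+1)d$ elements if it exists. Mahabadi and Vuong \cite{MV} built coresets for determinant maximization by repeatedly removing local optima of size $d$. They do not consider failures, but their construction can be used to get ratio $O(d)$ for $k\ge2(\tau+1)d$ (take $m=d$ in Lemma~\ref{lem:peel}). To our knowledge, no ratio independent of the dimension was known.

\subsection{Our Results}

We determine both the budget needed for a constant ratio and the best constant for large budgets. Table~\ref{tab} summarizes the results.

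\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
regime & ratio & reference\\
\hline
$k\ge(1-\gamma)(\tau+1)d$,\ \ $\tau\ge1$ & every finite ratio is NP-hard & Theorem~\ref{thm:below}\\
\hline
$k\ge(1+\gamma)(\tau+1)d$ & $25/\gamma^2$ & Theorem~\ref{thm:above}\\
\hline
$k\ge 12(\tau+1)d/\varepsilon+18\tau/\varepsilon^2$ & $(1+\varepsilon)e^{1/e}$ & Theorem~\ref{thm:main}\\
\hline
$k\ge(\tau d)^c$, any constant $c$ & $e^{1/e}-\varepsilon$ is NP-hard & Theorem~\ref{thm:hard}\\
\hline
$k\ge8(\tau+1)d/\delta$,\ \ $\tau\le\delta d$ & $1+O(\delta\log(1/\delta))$ & Theorem~\ref{thm:few}\\
\hline
\end{tabular}
\caption{Approximability of fault-tolerant D-optimal design. All algorithms are deterministic and run in polynomial time.}\label{tab}
\end{table}

\noindent\textbf{Algorithms.} Our algorithms satisfy a stronger guarantee, in which the competitor is told which vectors will fail.

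\begin{definition}[Resilient design]\label{def:res}
A set $S$ with $|S|\le k$ is \emph{$\alpha$-resilient} if $\phi(T)\le\alpha\,\phi(S\setminus F)$ for every $F\subseteq[n]$ with $|F\cap S|\le\tau$ and every $T\subseteq[n]\setminus F$ with $|T|\le k$. It is \emph{$\alpha$-resilient for all priors} if, for all such $F,T$ and every matrix $B\succeq0$,
\[
\det(B+M(T))\le\alpha^d\det(B+M(S\setminus F)).
\]
\end{definition}

An $\alpha$-resilient set has ratio $\alpha$. To see this, let $F$ be its worst failure set and take $T=S^*\setminus F$ for an optimal $S^*$.

\begin{itemize}
\item In Section~\ref{sec:peel} we find a $25/\gamma^2$-resilient set as soon as $k\ge(1+\gamma)(\tau+1)d$.
\item In Section~\ref{sec:main} we improve the factor to $(1+\varepsilon)e^{1/e}$ for larger budgets. Both results hold for all priors, and neither algorithm needs to know the prior.
\item In Section~\ref{sec:few} we show that the factor can be brought close to $1$ when $\tau$ is small compared with $d$.
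\end{itemize}

\noindent\textbf{Lower bounds.} These are proved in Section~\ref{sec:lower}.
\begin{itemize}
\item Proposition~\ref{prop:res} shows, with no complexity assumption, that the factors of Sections~\ref{sec:main} and~\ref{sec:few} are optimal for resilience. For the latter this holds up to the constant in the $O(\cdot)$.
\item Theorem~\ref{thm:below} shows that the budget threshold $(\tau+1)d$ is sharp for every $\tau\ge1$.
\item Theorem~\ref{thm:hard} shows that $e^{1/e}$ is also optimal for the max-min problem, unless $\mathrm P=\mathrm{NP}$. Thus failures rule out the approximation scheme that exists for large budgets when $\tau=0$.
\end{itemize}
We do not claim that the dependence on $\gamma$ is optimal.

\medskip\noindent\textbf{Application.} Take $B=I$ in Theorem~\ref{thm:main}. This solves the robust submodular problem for $f(S)=\log\det(I+M(S))$ with \emph{additive} error at most $(1/e+\varepsilon)d$, regardless of curvature and of the scale of the vectors. In that range of $k$, this is better than a factor $1-1/e$ whenever the optimum exceeds $(1+e\varepsilon)d$, and the factor tends to $1$ as the optimum per dimension grows.

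\subsection{Overview of the Techniques}

Our designs have a protective part $H$ and a main part $L$, like those of \cite{OSU,BMSC,TGJP}. The analysis uses leverage scores in place of marginal gains.

\medskip\noindent\textbf{Peeling.}
We build $H$ from disjoint layers, each a local optimum of the determinant among the vectors not yet used. Peeling is due to Agarwal, Har-Peled and Yu \cite{AHY}, and was applied to local optima of the determinant in \cite{MV}. We use layers of size larger than $d$. With size $2d$, every unused vector has leverage at most $1$ with respect to each layer. If $r$ layers escape the failures, its leverage is at most $1/r$. So failures outside $H$ cause little damage.

\medskip\noindent\textbf{An unknown prior.}
Failures inside $H$ can do great damage, and we cannot compute where it will fall. We therefore treat the surviving part of $H$ as an unknown prior. The main observation is that a D-optimal design computed with \emph{no} prior is within $e^{1/e}$ of the best design for \emph{every} prior. Relative to it, any competitor has eigenvalues $\lambda_1,\dots,\lambda_d$ with mean at most $1$. A prior can at worst cancel the competitor's losses, which leaves $\prod_j\max\{1,\lambda_j\}\le e^{d/e}$.

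\medskip\noindent\textbf{Lower bounds.}
Suppose that the adversary will destroy a $1/e$ fraction of the coordinates. A designer who knows which ones can spend $e$ times more on each of them, and so gains a factor $e^{1/e}$. We construct instances in which the adversary's best target is unique but encodes the answer to an NP-hard question. Any algorithm with a better ratio then rules out one possible answer. Ruling out answers repeatedly solves SAT, as in the theory of membership comparable sets \cite{Ogi}.

\section{Preliminaries}

We write $Y^+$ for the pseudoinverse of $Y$, and $\preceq$ for the positive semidefinite order. All matrices $A,B,N,P,X,Y$ below are positive semidefinite.

\subsection{Leverage}

The \emph{leverage} of $v$ with respect to $Y$ is
\[
\ell_Y(v)=\sup_{x\in\R^d}\big(2\langle v,x\rangle-x^\top Yx\big).
\]
It equals $v^\top Y^+v$ if $v\in\range Y$, and is infinite otherwise.

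\begin{fact}\label{fact:lev}
\begin{enumerate}
\item[(a)] If $Y\preceq Y'$ then $\ell_{Y'}(v)\le\ell_Y(v)$.
\item[(b)] $\ell_{Y_1+\dots+Y_r}(v)\le r^{-2}\sum_i\ell_{Y_i}(v)$.
\item[(c)] If $\ell_Y(z_j)\le s_j<\infty$ for all $j$, then $\det(Y+\sum_jz_jz_j^\top)$ is at most $\prod_j(1+s_j)\cdot\det Y$, and also at most $(1+\frac1d\sum_js_j)^d\det Y$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (a) follows from the definition. For (b), write the expression in the supremum as $\sum_i(2\langle v/r,x\rangle-x^\top Y_ix)$ and bound each term. For (c), if $Y$ is singular then every $z_j$ lies in its range and both sides vanish. Otherwise let $Z$ have columns $Y^{-1/2}z_j$. The ratio of the determinants is $\det(I+Z^\top Z)=\det(I+ZZ^\top)$. Apply Hadamard's inequality to the first form, and AM--GM to the eigenvalues of the second.
\end{proof}

\subsection{Local Optima}

\begin{definition}[Local optimum]
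Let $W\subseteq[n]$, $m\ge d$ and $P\succeq0$. Let $E=\range(P+M(W))$, and let $\det_E$ denote the determinant of the restriction to $E$. If $|W|>m$, an \emph{$m$-local optimum of $W$ with prior $P$} is a set $L\subseteq W$ of size $m$ such that $\det_E(P+M(L))>0$ and no exchange of one element of $L$ for one of $W\setminus L$ increases this quantity by a factor above $1+m^{-2}$. If $|W|\le m$, the local optimum is $W$ itself. The prior is $0$ unless stated otherwise.
\end{definition}

We only use priors of the form $M(H)$. A local optimum is then found in polynomial time by Fedorov's exchange method \cite{Fed}, started from a set that spans the vectors of $W$. Indeed, after clearing denominators, $\det_E(P+M(L))$ is the sum of the principal minors of order $\dim E$. It is thus a positive integer with polynomially many bits, which bounds the number of exchanges.

Put $Y=P+M(L)$, $\ell_{ij}=v_i^\top Y^+v_j$ and $\ell_i=\ell_{ii}$. By the matrix determinant lemma, local optimality says that
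\begin{equation}\label{eq:swap}
(1-\ell_i)(1+\ell_j)+\ell_{ij}^2\le1+m^{-2}\qquad\text{for all }i\in L,\ j\in W\setminus L.
\end{equation}
The next two lemmas are discrete forms of the Kiefer--Wolfowitz optimality condition \cite{KW}. They follow the analysis of Madan, Singh, Tantipongpipat and Xie \cite{MSTX}. We prove the versions that we need.

\begin{lemma}\label{lem:out}
If $L$ is an $m$-local optimum of $W$, then $\ell_{M(L)}(v_j)\le\frac{d+1}{m-d+1}$ for all $j\in W\setminus L$.
\end{lemma}

\begin{proof}
We have $\sum_{i\in L}\ell_i\le d$ and $\sum_{i\in L}\ell_{ij}^2=\ell_j$. Summing \eqref{eq:swap} over $i\in L$ gives $(m-d)(1+\ell_j)+\ell_j\le m+1$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $2d<m\le k$, let $L$ be an $m$-local optimum of $W$ with prior $P$, and let $Y=P+M(L)$. For every $T\subseteq W$ with $|T|\le k$, the range of $P+M(T)$ lies in that of $Y$, and
\[
\Tr\big(Y^+(P+M(T))\big)\le\frac{dk}{m-2d}.
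\]
\end{lemma}

\begin{proof}
The first claim holds because $\range Y=E$. If $L=W$, the trace is at most $d$. Otherwise, note that $\Tr(Y^+P)+\sum_{i\in L}\ell_i\le d$. Hence $\lambda=\min_{i\in L}\ell_i$ is at most $d/m$. By \eqref{eq:swap}, every $j\in W\setminus L$ satisfies
\[
\ell_j\le\frac{\lambda+m^{-2}}{1-\lambda}=\lambda+\frac{\lambda^2+m^{-2}}{1-\lambda}\le\lambda+\sigma,\qquad\text{where }\sigma=\frac{2d^2}{m(m-d)}.
\]
Each element of $L\setminus T$ has leverage at least $\lambda$. Therefore
\[
\sum_{j\in T}\ell_j\le\sum_{i\in L}\ell_i-|L\setminus T|\,\lambda+|T\setminus L|(\lambda+\sigma)\le\sum_{i\in L}\ell_i+(k-m)\frac dm+k\sigma .
\]
Adding $\Tr(Y^+P)$ bounds the trace by $\frac{dk}m+k\sigma=\frac{dk(m+d)}{m(m-d)}\le\frac{dk}{m-2d}$.
\end{proof}

\section{Above the Threshold: the Peeled Design}\label{sec:peel}

We first show that peeling alone gives a constant ratio, provided that the layers are slightly larger than $d$.

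\begin{definition}[Peeled design]
For $j=1,\dots,J$, let $U_j$ be an $m$-local optimum of $[n]\setminus(U_1\cup\dots\cup U_{j-1})$. The \emph{$(J,m)$-peeled design} is $H=U_1\cup\dots\cup U_J$. It has at most $Jm$ elements.
\end{definition}

\begin{lemma}\label{lem:peel}
Let $H$ be the $(\tau+r,m)$-peeled design, where $r\ge1$. If $|F\cap H|\le\tau$, then every $i\notin H$ satisfies
\[
\ell_{M(H\setminus F)}(v_i)\le\frac{d+1}{r\,(m-d+1)}.
\]
In particular, the bound is $1/r$ when $m=2d$.
\end{lemma}

\begin{proof}
The layers are disjoint, so at least $r$ of them avoid $F$. The index $i$ was available to every layer and chosen by none, so Lemma~\ref{lem:out} applies to each of these $r$ layers. Now use parts (b) and (a) of Fact~\ref{fact:lev}.
\end{proof}

\begin{theorem}\label{thm:above}
Let $0<\gamma\le1$ and $k\ge(1+\gamma)(\tau+1)d$. In polynomial time one can find a set that is $25/\gamma^2$-resilient for all priors.
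\end{theorem}

\begin{proof}
Let $m=d+\lfloor\gamma d/3\rfloor$ and $J=\lfloor k/m\rfloor$, and return the $(J,m)$-peeled design $H$. Since $(1+\gamma/3)(1+\gamma/2)\le1+\gamma$, we have $k/m\ge(1+\gamma/2)(\tau+1)$. So $r=J-\tau$ satisfies $r>\gamma(\tau+1)/2$, and
\[
k<(r+\tau+1)m<r\Big(1+\frac2\gamma\Big)\frac{4d}3\le\frac{4rd}\gamma .
\]
Fix $F,T,B$ as in Definition~\ref{def:res}. Since $m-d+1>\gamma d/3$, Lemma~\ref{lem:peel} shows that each vector of $T\setminus H$ has leverage at most $6/(\gamma r)$ with respect to $B+M(H\setminus F)$. These leverages sum to at most $24d/\gamma^2$. Also $M(T)\preceq M(H\setminus F)+M(T\setminus H)$. Fact~\ref{fact:lev}(c) now gives
\[
\det(B+M(T))\le(1+24/\gamma^2)^d\det(B+M(H\setminus F)).\qedhere
\]
\end{proof}

\section{Large Budgets: the Factor \texorpdfstring{$e^{1/e}$}{exp(1/e)}}\label{sec:main}

For a large budget, we peel only a small part of it and spend the rest on one local optimum. The following lemma explains why this local optimum may ignore the peeled part.

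\begin{lemma}[One design serves every prior]\label{lem:prior}
Suppose that $\range A\subseteq\range N$ and $\Tr(N^+A)\le\rho d$ with $\rho\ge1$. Then for every $B\succeq0$,
\[
\det(B+A)\le(\rho\,e^{1/e})^d\det(B+N).
\]
\end{lemma}

\begin{proof}
Diagonalize $A$ and $N$ simultaneously on $\range N$. This gives linearly independent vectors $z_j$ and numbers $\lambda_j\ge0$ with
\[
N=\sum_jz_jz_j^\top,\qquad A=\rho\sum_j\lambda_jz_jz_j^\top,\qquad\sum_j\lambda_j\le d.
\]
Put $s_j=\max\{\lambda_j-1,0\}$. Then $B+A\preceq\rho\big(B+N+\sum_js_jz_jz_j^\top\big)$. We also have $\ell_{B+N}(z_j)\le\ell_N(z_j)=1$. By Fact~\ref{fact:lev}(c),
\[
\det(B+A)\le\rho^d\det(B+N)\prod_j\max\{1,\lambda_j\}.
\]
Finally, $\max\{1,\lambda\}\le e^{\lambda/e}$ for all $\lambda\ge0$, so the product is at most $e^{d/e}$.
\end{proof}

\subsection{The Algorithm}

Given $0<\varepsilon\le1$, set
\[
\delta=\varepsilon/3,\qquad r=\Big\lfloor\frac{\tau}{\delta d}\Big\rfloor+1,\qquad J=\tau+r,\qquad m=k-2dJ.
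\]
\begin{enumerate}
\item Compute the $(J,2d)$-peeled design $H$.
\item Compute an $m$-local optimum $L$ of $[n]\setminus H$, with prior $0$.
\item Return $S=H\cup L$.
\end{enumerate}

\begin{theorem}\label{thm:main}
If $k\ge12(\tau+1)d/\varepsilon+18\tau/\varepsilon^2$, the algorithm runs in polynomial time and returns a set that is $(1+\varepsilon)e^{1/e}$-resilient for all priors.
\end{theorem}

\begin{proof}
The hypothesis gives $2d(J+1)\le4(\tau+1)d+2\tau/\delta\le\delta k$. Thus $m-2d\ge(1-\delta)k>0$, the algorithm is well defined, and $|S|\le k$.

Fix $F,T,B$ as in Definition~\ref{def:res}, and let $B'=B+M(H\setminus F)$. By Lemma~\ref{lem:trace}, the matrices $N=M(L)$ and $A=M(T\setminus H)$ satisfy the hypothesis of Lemma~\ref{lem:prior} with $\rho=1/(1-\delta)$. Applying that lemma with prior $B'$ gives
\[
\det(B+M(T))\le\det(B'+M(T\setminus H))\le\Big(\frac{e^{1/e}}{1-\delta}\Big)^d\det(B'+M(L)).
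\]

It remains to account for failures in $L$. There are at most $\tau$ of them. By Lemma~\ref{lem:peel}, each has leverage at most $1/r$ with respect to $B'+M(L\setminus F)=B+M(S\setminus F)$. Since $\tau/(rd)\le\delta$, Fact~\ref{fact:lev}(c) gives
\[
\det(B'+M(L))\le(1+\delta)^d\det(B+M(S\setminus F)).
\]
The theorem follows because $(1+\delta)/(1-\delta)\le1+\varepsilon$.
\end{proof}

\section{Fewer Failures than Dimensions}\label{sec:few}

When $\tau$ is much smaller than $d$, the failures alter the information matrix in only a few directions. It then pays to let the main part use $M(H)$ as its prior.

\begin{theorem}\label{thm:few}
Let $0<\delta\le1/4$, $1\le\tau\le\delta d$ and $k\ge8(\tau+1)d/\delta$. In polynomial time one can find an $\alpha$-resilient set with
\[
\alpha=\frac{(3e/\delta^2)^{\delta}}{1-2\delta}=1+O\big(\delta\log(1/\delta)\big).
\]
\end{theorem}

\begin{proof}
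Let $J=\lfloor\delta k/(2d)\rfloor$ and $m=k-2dJ$. Let $H$ be the $(J,2d)$-peeled design, and let $L$ be an $m$-local optimum of $[n]\setminus H$ with prior $M(H)$. Return $S=H\cup L$. The hypothesis on $k$ gives $r:=J-\tau\ge3\delta k/(8d)$ and $m-2d\ge(1-2\delta)k$.

Fix $F$ and $T$ with $\phi(T)>0$, and put
\[
Y=M(S),\quad Y'=M(S\setminus F),\quad X=M(H)+M(T\setminus H),\quad X'=M(H\setminus F)+M(T\setminus H).
\]
Then $M(T)\preceq X'\preceq X$. By Lemma~\ref{lem:peel}, the range of $X'$ lies in that of $M(H\setminus F)$, so $Y'$ and $Y$ are invertible.

Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $Y'^{-1}X'$, and $\mu_1\ge\dots\ge\mu_d$ those of $Y^{-1}X$. With $\rho=1/(1-2\delta)$, Lemmas~\ref{lem:peel} and~\ref{lem:trace} give
\[
\sum_i\lambda_i\le d+\frac kr\le\frac{3d}\delta,\qquad\sum_i\mu_i\le\rho d .
\]
The quadratic forms $Y$ and $Y'$ agree on a subspace of codimension at most $\tau$, and $X'\preceq X$. By the Courant--Fischer theorem, $\lambda_{\tau+i}\le\mu_i$ for $i\le d-\tau$. Applying AM--GM separately to the first $\tau$ eigenvalues and to the rest,
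\[
\frac{\det X'}{\det Y'}\le\Big(\frac{3d}{\delta\tau}\Big)^{\tau}\Big(\frac{\rho d}{d-\tau}\Big)^{d-\tau}\le\rho^d\Big(\frac{3ed}{\delta\tau}\Big)^{\tau}.
\]
So $\phi(T)\le\rho\,(3e/(\delta t))^t\,\phi(S\setminus F)$ with $t=\tau/d$. This factor increases with $t$ on $(0,\delta]$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We begin with a simple example that shows where the constant $e^{1/e}$ comes from.

\begin{proposition}\label{prop:res}
Let $1\le\tau\le d<k$ and $\alpha<\big((1-d/k)\,d/\tau\big)^{\tau/d}$. Then some instance has no $\alpha$-resilient set.
\end{proposition}

\begin{proof}
For each $i\in[d]$, take one vector $\Lambda e_i$ and $k$ copies of $e_i$. Given $S$, let $I$ consist of the $\tau$ coordinates for which $S$ has the fewest copies of $e_i$. Let $F$ consist of the vectors $\Lambda e_i$ with $i\in I$. By AM--GM, $\det M(S\setminus F)\le(\Lambda^2+k)^{d-\tau}(k/d)^\tau$.

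Let $T$ contain $\Lambda e_i$ for each $i\notin I$, and $\lfloor(k-d+\tau)/\tau\rfloor$ copies of $e_i$ for each $i\in I$. Then $\det M(T)\ge\Lambda^{2(d-\tau)}((k-d)/\tau)^\tau$. Take $\Lambda$ large enough.
\end{proof}

As $k/d$ grows, the bound tends to $t^{-t}$ with $t=\tau/d$. This is at least $1+t\ln(1/t)$, and it equals $e^{1/e}$ at $t=1/e$.

\subsection{Below the Threshold}

The connection between one failure and Hamiltonian cycles is known \cite{Fer,BFGM}. We adapt it to every $\tau$ and move the budget up to the threshold.

\begin{theorem}\label{thm:below}
Fix $\tau\ge1$ and $0<\gamma<1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm has a finite ratio on all instances with $k\ge(1-\gamma)(\tau+1)d$.
\end{theorem}

\begin{proof}
Let $G$ be a graph on $\{0,1,\dots,d_0\}$ with $d_0\ge2$. We use three kinds of vectors.
\begin{itemize}
\item For each edge $uw$, the vector $e_u-e_w\in\R^{d_0}$, where $e_0=0$.
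\item For $1\le i\le\tau-1$, the \emph{extra} vector $(R^{iu})_{u=1}^{d_0}\in\R^{d_0}$, where $R=d_0^\tau+1$.
\item For each of $d_1=\lceil d_0/\gamma\rceil$ new coordinates, exactly $\tau+1$ copies of its unit vector.
\end{itemize}
Let $d=d_0+d_1$ and $k=d_0+\tau+(\tau+1)d_1$. Then $k\ge(1-\gamma)(\tau+1)d$.

Suppose that $|S|\le k$ and $\val(S)>0$. Then $S$ contains all vectors of the third kind. It therefore has exactly $d_0+\tau$ other vectors, and every $d_0$ of these are independent. At least $d_0+1$ of them are edges. Among any $d_0+1$ of these edges, every $d_0$ form a spanning tree. So they form a Hamiltonian cycle.

Conversely, take a Hamiltonian cycle together with all vectors of the other two kinds. To show that this set has positive value, we check that any $j$ extra vectors, with indices $i_1<\dots<i_j$, and any $d_0-j$ edges of the cycle are independent. These edges form $j+1$ paths. Their orthogonal complement in $\R^{d_0}$ is spanned by the indicator vectors of the paths $C_1,\dots,C_j$ that avoid vertex $0$. So we need
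\[
\det\Big(\sum_{u\in C_a}R^{i_bu}\Big)_{a,b\in[j]}\ne0.
\]
This determinant is a signed sum of at most $d_0^j<R$ terms $R^{i_1u_1+\dots+i_ju_j}$, where $(u_1,\dots,u_j)$ contains one vertex of each path. By the rearrangement inequality, the largest exponent occurs exactly once, namely when the $u_b$ are the largest vertices of the paths in increasing order. That term outweighs all the others together.

Thus an algorithm with a finite ratio finds a Hamiltonian cycle whenever $G$ has one.
\end{proof}

\subsection{Optimality of \texorpdfstring{$e^{1/e}$}{exp(1/e)}}

\begin{theorem}\label{thm:hard}
Fix $\alpha<e^{1/e}$ and an integer $c\ge1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm has ratio $\alpha$ on all instances with $k\ge(\tau d)^c$.
\end{theorem}

We reduce from the \emph{zero-sum problem}: given distinct integers $x_1,\dots,x_N$ and $2\le r<N$, decide whether some $r$ of them sum to zero. This problem is NP-complete, by the following reduction from exact cover by $3$-sets \cite{GJ}. Given distinct $3$-subsets $A_1,\dots,A_N$ of $[3r]$, put
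\[
x_j=r\sum_{u\in A_j}(r+1)^u-\sum_{u\in[3r]}(r+1)^u.
\]
Adding $r$ of the sums $\sum_{u\in A_j}(r+1)^u$ causes no carries in base $r+1$. So $r$ of the $x_j$ sum to zero exactly when their sets cover $[3r]$.

The next fact is standard; see Khachiyan \cite{Kha} and Erickson \cite{Eri}.

\begin{fact}\label{fact:zero}
Let $u(x)=(1,x,\dots,x^{r-2},x^r)\in\R^r$ and $t=N-r$. The vectors $u(x_1),\dots,u(x_N)$ still span $\R^r$ after fewer than $t$ deletions. After $t$ deletions their rank is at least $r-1$, and rank $r-1$ is possible if and only if some $r$ of the $x_j$ sum to zero.
\end{fact}

\begin{proof}
Any $r-1$ of the vectors are independent, by the Vandermonde determinant. A nonzero linear functional applied to $u(x)$ is a nonzero polynomial of degree at most $r$ with no $x^{r-1}$ term. It has at most $r$ roots. Such a polynomial with $r$ prescribed distinct roots exists exactly when they sum to zero.
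\end{proof}

\begin{lemma}[Excluding one answer]\label{lem:exclude}
Suppose that the algorithm ruled out by Theorem~\ref{thm:hard} exists. Then there are a constant $h\ge2$ and a polynomial-time procedure with the following property. Given zero-sum instances $Z_1,\dots,Z_h$, it outputs an index in $[h]$ that is not the largest index of a yes-instance.
\end{lemma}

\begin{proof}
Choose integers $1\le w<q$ with $(q/w)^{w/q}>\alpha$. Let $W_1,\dots,W_h$ list the $w$-element subsets of $[q]$. Let $Z_a$ have parameters $N_a,r_a$ and $t_a=N_a-r_a$. Let $s$ be the larger of the total input length and a sufficiently large constant. Below, $o(1)$ refers to $s\to\infty$.

\medskip\noindent\emph{Construction.} Set
\[
p=s^2,\qquad \Theta=\prod_at_a,\qquad U=2p\Theta,\qquad b=2^{q+1}U,\qquad \tau=(\Theta+2)b,\qquad\Gamma=2^{q+1}p,
\]
and for $a\in[h]$ set
\[
b_a=U\sum_{z\in W_a}2^z<b,\qquad D_a=\frac{\tau-b_a}{t_a}.
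\]
Each $D_a$ is an integer, and $D_a>b$.

The coordinates are split into blocks. Each block has an integer \emph{weight} $g\ge1$ and some \emph{heavy} vectors. These are supported on the block, span it, and equal $\Lambda^g$ times an integer vector.
\begin{itemize}
\item \emph{Target block} $z\in[q]$ has dimension $p$ and weight $2^z$. Its integer vectors are $(1,j,\dots,j^{p-1})$ for $1\le j\le2^zU$. Any $p$ of them are independent.
\item \emph{Test block} $a\in[h]$ has dimension $r_a$ and weight $a\Gamma$. Its integer vectors are $D_a$ copies of each vector that Fact~\ref{fact:zero} associates with $Z_a$.
\end{itemize}
Thus $d=qp+d_0$, where $d_0=\sum_ar_a\le s$. Let $n_0$ be the number of heavy vectors, and let $\kappa$ be the sum of the squared norms of their integer vectors. Put
\[
k=(n_0+(\tau+1)d)^{c+1},\qquad\Lambda=(\kappa+k)^d.
\]
Finally, add $k$ \emph{light} copies of each unit vector of $\R^d$. Since $h,q,c$ are constants, $k$ and the bit length of the instance are polynomial in $s$. Also $k\ge(\tau d)^c$.

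The procedure runs the algorithm and obtains a set $S$. Let $y_z$ be the number of light vectors of $S$ in target block $z$. The procedure outputs an index $a$ such that $W_a$ consists of $w$ blocks with the smallest values of $y_z$.

If there is no yes-instance, there is nothing to prove. Otherwise let $a^*$ be the largest index of a yes-instance, and write $W=W_{a^*}$. We show that the output is not $a^*$.

\medskip\noindent\emph{Step 1: the most damaging failures.} For a set $F$ of at most $\tau$ vectors, define its \emph{damage} $\dam(F)$ as the sum, over all blocks, of the weight times the rank lost by the heavy vectors of that block. We claim that every $F$ of maximum damage consists of $\tau-b_{a^*}$ heavy vectors from test block $a^*$ and all heavy vectors of the target blocks in $W$.

By Fact~\ref{fact:zero}, lowering the rank of test block $a$ takes at least $D_at_a=\tau-b_a$ deletions. Removing all copies of $t_a+1$ vectors would take $\tau-b_a+D_a>\tau$ deletions. So the rank drops by at most one, and it can drop only if $Z_a$ is a yes-instance. In that case $\tau-b_a$ deletions suffice. Two test blocks cannot both lose rank, because $2(\tau-b)>\tau$.

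The target blocks contribute less than $\Gamma$ to the damage. Hence a set of maximum damage lowers the rank of test block $a^*$, and has at most $b_{a^*}$ deletions left.

Deleting $j$ heavy vectors from target block $z$ causes damage $2^z\max\{0,\,j-2^zU+p\}$. Since $2^zU>p$, this is at most $jp/U$, with equality only for $j=0$ and $j=2^zU$. So the target blocks contribute at most $b_{a^*}p/U$. Equality requires that the $b_{a^*}$ deletions remove whole blocks and nothing else. By uniqueness of binary expansions, these must be exactly the blocks of $W$, and that choice is feasible. This proves the claim.

\medskip\noindent\emph{Step 2: a good design.} Let $S^*$ contain all heavy vectors and $\tau+1$ light copies of each unit vector. These are at most $k/p$ vectors. Add $y=\lfloor(1-1/p)k/(wp)\rfloor$ further light copies for each of the $wp$ coordinates in the blocks of $W$. Then $|S^*|\le k$ and $py=(1-o(1))k/w$.

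For $|F|\le\tau$, the matrix $M(S^*\setminus F)$ is block diagonal. A block of weight $g$ has the form $\Lambda^{2g}A+\Delta$, where $I\preceq\Delta\preceq kI$ and $A$ is a positive semidefinite integer matrix of trace at most $\kappa$. The nonzero eigenvalues of $A$ multiply to a positive integer. Let $\Sigma$ be the sum, over all blocks, of weight times dimension. It follows that
\[
\Lambda^{2(\Sigma-\dam(F))}\le\det M(S^*\setminus F)\le(\kappa+k)^d\,\Lambda^{2(\Sigma-\dam(F))}.
\]
Damages are integers and $\Lambda^2>(\kappa+k)^d$. So a worst failure set $F^*$ for $S^*$ has maximum damage, and it has the form found in Step 1. We have
\[
\OPT\ge\phi(S^*\setminus F^*)>0,\qquad\val(S)\le\phi(S\setminus F^*).
\]

\medskip\noindent\emph{Step 3: comparison.} We bound the ratio of $\det M(S\setminus F^*)$ to $\det M(S^*\setminus F^*)$ block by block. In a given block, let $\Lambda^{2g}A$ be the contribution of the heavy vectors outside $F^*$. The block for $S^*$ is at least $\Lambda^{2g}A+I$, and the block for $S$ is at most $\Lambda^{2g}A+kI$.
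\begin{itemize}
\item The test blocks therefore contribute at most $k^{d_0}$ in total.
\item In a target block $z\notin W$, we have $\det A\ge1$, so $A\succeq\kappa^{1-p}I$. Since $k\kappa^{p-1}/\Lambda^2\le1/k$, this block contributes at most $(1+1/k)^p$.
\item In a target block $z\in W$, no heavy vector survives. The determinant for $S$ is at most $(y_z/p)^p$ by AM--GM, and the determinant for $S^*$ is at least $y^p$.
\end{itemize}
Suppose that the procedure outputs $a^*$. Then the numbers $y_z$ with $z\in W$ have mean at most $k/q$, and so
\[
\frac{\val(S)}{\OPT}\le k^{d_0/d}\Big(1+\frac1k\Big)\Big(\frac{k}{qpy}\Big)^{wp/d}=(1+o(1))\Big(\frac wq\Big)^{w/q}.
\]
Here we used $d_0/d\le1/s$ and $\log k=O(\log s)$. For large $s$ the right side is below $1/\alpha$, which contradicts the guarantee of the algorithm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We use the procedure of Lemma~\ref{lem:exclude} to decide whether a formula $\psi$ on $N$ variables is satisfiable. Identify assignments with the integers in $[0,2^N)$. We maintain a set $C$, stored as a union of intervals, that contains the largest satisfying assignment if there is one. Initially $C$ contains all assignments.

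While $|C|\ge h$, split $C$ in increasing order into $h$ parts whose sizes differ by at most one. Let $c_a$ be the least element of part $a$. The question whether $\psi$ has a satisfying assignment that is at least $c_a$ lies in NP, so we can turn it into a zero-sum instance $Z_a$. If $\psi$ is satisfiable, the largest index of a yes-instance is the index of the part containing the largest satisfying assignment. We may therefore discard the part whose index the procedure outputs.

Each round removes at least $|C|/(2h)$ elements and adds at most one interval. After $O(hN)$ rounds, fewer than $h$ assignments remain, and we test them directly. Hence $\mathrm P=\mathrm{NP}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AHY} P.~K. Agarwal, S.~Har-Peled and H.~Yu. Robust shape fitting via peeling and grating coresets. \emph{Discrete Comput. Geom.} 39, 2008.

\bibitem{AP} M.~Akhtar and P.~Prescott. Response surface designs robust to missing observations. \emph{Comm. Statist. Simulation Comput.} 15, 1986.

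\bibitem{BFGM} M.~Bentert, F.~V. Fomin, P.~A. Golovach and L.~Morelle. Fault-tolerant matroid bases. arXiv:2506.22010, 2025.

\bibitem{BMSC} I.~Bogunovic, S.~Mitrovi\'c, J.~Scarlett and V.~Cevher. Robust submodular maximization: a non-uniform partitioning approach. \emph{ICML}, 2017.

\bibitem{SGT} M.~A. da Silva, S.~G. Gilmour and L.~A. Trinca. Factorial and response surface designs robust to missing observations. \emph{Comput. Statist. Data Anal.} 113, 2017.

\bibitem{Eri} J.~Erickson. New lower bounds for convex hull problems in odd dimensions. \emph{SIAM J. Comput.} 28, 1999.

\bibitem{Fed} V.~V. Fedorov. \emph{Theory of Optimal Experiments}. Academic Press, 1972.

\bibitem{Fer} C.~G. Fernandes. A better approximation ratio for the minimum size $k$-edge-connected spanning subgraph problem. \emph{J. Algorithms} 28, 1998.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

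\bibitem{Gho} S.~Ghosh. On robustness of designs against incomplete data. \emph{Sankhy\=a B} 40, 1979.

\bibitem{Kha} L.~Khachiyan. On the complexity of approximating extremal determinants in matrices. \emph{J. Complexity} 11, 1995.

\bibitem{KW} J.~Kiefer and J.~Wolfowitz. The equivalence of two extremum problems. \emph{Canad. J. Math.} 12, 1960.

\bibitem{KMGG} A.~Krause, H.~B. McMahan, C.~Guestrin and A.~Gupta. Robust submodular observation selection. \emph{J. Mach. Learn. Res.} 9, 2008.

\bibitem{MSTX} V.~Madan, M.~Singh, U.~Tantipongpipat and W.~Xie. Combinatorial algorithms for optimal design. \emph{COLT}, 2019.

\bibitem{MV} S.~Mahabadi and T.-D. Vuong. Composable coresets for constrained determinant maximization and beyond. arXiv preprint, 2022.

\bibitem{Nik} A.~Nikolov. Randomized rounding for the largest simplex problem. \emph{STOC}, 2015.

\bibitem{Ogi} M.~Ogihara. Polynomial-time membership comparable sets. \emph{SIAM J. Comput.} 24, 1995.

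\bibitem{OSU} J.~B. Orlin, A.~S. Schulz and R.~Udwani. Robust monotone submodular function maximization. \emph{Math. Program.} 172, 2018.

\bibitem{TGJP} V.~Tzoumas, K.~Gatsis, A.~Jadbabaie and G.~J. Pappas. Resilient monotone submodular function maximization. arXiv:1703.07280, 2017.

\bibitem{White} R.~White, C.~Smith, D.~Kouri, J.~Ritchie, W.~Aquino and T.~Walsh. Robust optimal experimental design accounting for sensor failure. arXiv:2604.14497, 2026.

\end{thebibliography}

\end{document}
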